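\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}

\title{Multicomponent integrable wave equations: complete dressing and linearization on an arbitrary background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Darboux--Dressing Transformation of a matrix wave equation, which includes the vector nonlinear Schr\"odinger, boomeronic and three wave equations, is extended to infinite rank and its range is determined. The seed is any smooth solution which is bounded, with its derivatives, as $x\to-\infty$. Every solution which approaches the seed there at an exponential rate larger than twice the seed amplitude is obtained, through a linear integral equation, from exactly one solution of the equation linearized at the seed. For focusing signs all linear solutions with this decay occur, so that the linearization is global. For defocusing signs those which occur form a convex set. On a general plane wave the kernel is explicit and has no branch points.
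\end{abstract}

\section{Introduction}

The spectral transform solves an integrable wave equation by mapping it into a linear one, and the map depends on the boundary values of the solution. For the nonlinear Schr\"odinger (NLS) equation it was found by Zakharov and Shabat, first for vanishing and then for constant boundary values \cite{ZS72}, the settings of bright and dark solitons. Waves with several components are harder to handle. Their spectral theory on a nonzero background lives on a Riemann surface which changes with the background, and it has been worked out case by case, for instance for matrix NLS \cite{IUW}, vector NLS \cite{BKP} and three wave \cite{GG} equations. Even in the scalar focusing case the branch points call for special treatment \cite{BM}.

A different strategy is to dress a known solution, the seed. Degasperis and Lombardo \cite{DL1} did so for a matrix equation, introduced in \cite{CD}, which contains all the models just named. Their Darboux--Dressing Transformation (DDT) adds one pole, complex or real, to the solution of the Lax pair. It applies to any seed, but leaves open the boundary values and the regularity of the outcome. One-soliton solutions on the vacuum and on plane waves were then studied in \cite{DL2}. The algebraic side of the method is by now well understood. Arbitrary poles can be treated with a matrix spectral parameter \cite{Sak}, generators of the rational loop group are known in indefinite signature \cite{WGW}, and large families of solutions have been built on general plane waves \cite{Ts,LZG}. Each of these transformations has finite rank and depends on finitely many parameters.

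Dressing by integral operators \cite{ZS74} has no such limitation. On the vacuum its kernel obeys the linear part of the wave equation, which is the basis of the Fredholm determinant method \cite{Po,DFS}. On other backgrounds it was used to construct solutions of linearized equations and to study stability \cite{KM,KSF}; for multicomponent equations, linear eigenmodes were obtained from the Lax pair in \cite{DLS}. Marchenko equations are known on constant \cite{IUW,DvdM} and finite-gap \cite{BET} backgrounds, and a continuous Darboux transformation of step-like solutions of the Korteweg--de Vries equation is given in \cite{Ry}. These works are the closest to ours. They either proceed from a kernel to a solution, or rely on the spectral theory of a particular class of backgrounds. To our knowledge, none of them determines the solutions which can be reached from an arbitrary seed.

Our purpose is to do so for the equation of \cite{DL1}, with any number of components and any signs. Let the seed have amplitude at most $a$ as $x\to-\infty$, and let $\mu>2a$. The seed need not have a limit, and no information on its spectrum is used. To each solution $q=O(e^{\mu x})$ of the linearized equation we attach a kernel $F$, linear in $q$, and a Fredholm determinant $\tau$. We prove that dressing by $F$ is a \emph{bijection} from the set of those $q$ for which $\tau$ has no zeros onto the set of \emph{all} exact solutions which differ from the seed by $O(e^{\mu x})$. For focusing signs $\tau$ never vanishes, however large $q$ is. For defocusing signs the condition is $1+F\ge0$. The tools are classical: the Goursat problem for transformation operators \cite{Mar}, the factorization argument of \cite{ZS74}, and the logarithmic derivative of the determinant \cite{Po}. What is new is the correspondence at an arbitrary seed, its completeness, and the description of its domain.

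Section~\ref{sec:form} fixes the equations and the boundary values. Section~\ref{sec:dress} contains the construction and ends with the precise statement of the result. In section~\ref{sec:cases} we recover the DDTs with a real and with a complex pole as kernels of rank one and two, and we treat plane waves. Section~\ref{sec:concl} collects some remarks.

\section{General formalism and multicomponent wave equations}\label{sec:form}

Let $\sigma=\mathrm{diag}(\mathbf 1_{N^{(+)}},-\mathbf 1_{N^{(-)}})$. The block-diagonal and off-diagonal parts of a matrix $M$ are $M_d=(M+\sigma M\sigma)/2$ and $M_o=(M-\sigma M\sigma)/2$, and $|M|$ is its operator norm. The wave equation is
\begin{equation}\label{eq}
\begin{aligned}
Q_t&=[C^{(0)},Q]+\sigma[C,Q_x]-\sigma\{Q,W\}-i\gamma\sigma(Q_{xx}-2Q^3),\\
W_x&=[C,Q^2].
\end{aligned}
\end{equation}
Here $Q$ is off-diagonal, $W$ is block-diagonal, $\gamma$ is real, and $C^{(0)}$ and $C$ (the matrix $C^{(1)}$ of \cite{DL1}) are constant and block-diagonal. Given a diagonal matrix of signs $S=\mathrm{diag}(S^{(+)},S^{(-)})$, we write $M^\sharp=SM^\dagger S$ and $\Sigma=\sigma S$, and we always impose the reduction
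\begin{equation}\label{red}
Q^\sharp=Q,\qquad W^\sharp=-W,\qquad C^\sharp=C,\qquad (C^{(0)})^\sharp=-C^{(0)}.
\end{equation}
The signs are \emph{focusing} if $S=\pm\sigma$, so that $Q^\dagger=-Q$, and \emph{defocusing} if $S=\pm\mathbf 1$.

For $C^{(0)}=C=W=0$ the lower left block $U$ of $Q$ solves the vector or matrix NLS equation
\[
U_t=i\gamma\,(U_{xx}-2US^{(+)}U^\dagger S^{(-)}U).
\]
For $\gamma=0$, $N^{(+)}=1$, $N^{(-)}=2$, $C^{(0)}=0$ and real diagonal $C$, the two entries of $U$ and one entry of $W$ are three resonant waves. General coefficients give the boomeronic equations of \cite{CD}.

\subsection{Lax pair in operator form}

Up to an irrelevant scalar factor in $\psi$, the Lax pair of \cite{DL1} is $\psi_x=X\psi$, $\psi_t=T\psi$, with $X=-ik\sigma+Q$ and
\[
T=2i\gamma k^2\sigma-2\gamma kQ-2ikC+i\gamma\sigma(Q^2-Q_x)-\sigma W+\sigma[C,Q]+C^{(0)}.
\]
Let $E$ denote the left side minus the right side of the first equation in (\ref{eq}). For arbitrary $Q$ and $W$ one has $X_t-T_x+[X,T]=E+\sigma(W_x-[C,Q^2])$.

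With $\partial=\partial_x$, the first Lax equation reads $L\psi=k\psi$. Replacing the powers of $k$ in $T$ by powers of $L$, placed on the right, turns the second into $\psi_t=A\psi$. Here
\begin{align*}
L&=i\sigma(\partial-Q),\\
A&=-2i\gamma\sigma\partial^2+2\sigma(i\gamma Q+C)\partial+\sigma\big(i\gamma(Q_x+Q^2)-\{C,Q\}-W\big)+C^{(0)}.
\end{align*}
Since $L-k=i\sigma(\partial-X)$, the operator $L_t-[A,L]$ acts on every solution of $L\psi=k\psi$ as $-i\sigma(X_t-T_x+[X,T])$. A differential operator which annihilates these solutions for all $k$ is zero. Hence
\begin{equation}\label{lax}
L_t-[A,L]=-i\sigma E-i\,(W_x-[C,Q^2]).
\end{equation}
We extend $\sharp$ to operators as the adjoint with respect to $\int\varphi^\dagger S\psi\,dx$. For a kernel this means $F^\sharp(x,y)=F(y,x)^\sharp$. The reduction (\ref{red}) gives $L^\sharp=L$ and $A^\sharp=-A$.

\subsection{Boundary values and the linearized equation}

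Time ranges in an open interval $I$. A \emph{left strip} is a set $x\le b$, $t\in J$, with $b$ finite and $J\subset I$ compact. A smooth function on $\mathbb R\times I$ is \emph{left-bounded} if it and each of its derivatives are bounded on each left strip. For $\mu>0$ we write $g\in\cE_\mu$ if $e^{-\mu x}g$ is left-bounded. Nothing is required as $x\to+\infty$.

The seed $(Q_0,W_0)$ is any left-bounded solution of (\ref{eq}), (\ref{red}), and $L_0,A_0$ are its Lax operators. Its amplitude is a number $a$ such that
\begin{equation}\label{amp}
\limsup_{x\to-\infty}\ \sup_{t\in J}|Q_0(x,t)|\le a\qquad\text{for every compact }J\subset I.
\end{equation}
We denote by $\cN_\mu$ the set of solutions of (\ref{eq}), (\ref{red}) with $Q-Q_0$ and $W-W_0$ in $\cE_\mu$. Its linear counterpart $\cL_\mu$ is the real vector space of pairs $q=q_o=q^\sharp$, $w=w_d=-w^\sharp$ in $\cE_\mu$ which solve
\begin{equation}\label{lin}
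\begin{aligned}
q_t&=[C^{(0)},q]+\sigma[C,q_x]-\sigma\{q,W_0\}-\sigma\{Q_0,w\}\\
&\quad-i\gamma\sigma\big(q_{xx}-2(Q_0^2q+Q_0qQ_0+qQ_0^2)\big),\\
w_x&=[C,\{Q_0,q\}].
\end{aligned}
\end{equation}

\section{The Dressing Transformation of infinite rank}\label{sec:dress}

We replace the Darboux matrix by an operator $V=1+K$, where
\[
(K\varphi)(x)=\int_{-\infty}^xK(x,y)\varphi(y)\,dy .
\]
Such an operator $K$ is called \emph{lower}. The variable $t$ is omitted when it is only a parameter. The kernel $K$ will be obtained from a kernel $F$, defined on the whole plane, by solving
\begin{equation}\label{glm}
K(x,y)+F(x,y)+\int_{-\infty}^xK(x,s)F(s,y)\,ds=0,\qquad y\le x,
\end{equation}
and the dressed fields will be
\begin{equation}\label{dress}
Q=Q_0+2K_o(x,x),\qquad W=W_0+2[C,K_d(x,x)].
\end{equation}

\subsection{Transformation kernels}

Put $u=(x+y)/2$ and $v=(x-y)/2$. For $\mu>0$ and $\lambda\ge0$, let $\cK_{\mu,\lambda}$ be the class of smooth kernels, on the plane or on one of the closed half-planes $\pm v\ge0$, which are $O(e^{\mu u+\lambda|v|})$ together with each derivative on each set $x,y\le b$, $t\in J$. For $y\le x$ this weight is $e^{\mu_+x+\mu_-y}$, with $\mu_\pm=(\mu\pm\lambda)/2$. A kernel is \emph{decaying} if it lies in such a class with $\lambda<\mu$.

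Let $\cB$ be the space of left-bounded vector functions, and let $\cB_c$ consist of those which vanish for large $x$. Lower operators with decaying kernels preserve $\cB$, and their adjoints preserve $\cB_c$. A decaying kernel on the plane maps $\cB_c$ into $\cB$. All the products written below are therefore defined on $\cB_c$. Lower kernels in $\cK_{\mu,\lambda}$, $\lambda<\mu$, are closed under composition.

Let $L_j=i\sigma(\partial-Q_j)$, $j=1,2$, have left-bounded off-diagonal potentials which satisfy (\ref{amp}). For a lower decaying $K$, an integration by parts gives
\begin{equation}\label{comm}
\begin{aligned}
L_1K-KL_2&=2i\sigma K_o(x,x)+i\sigma\widetilde K,\\
\widetilde K&=K_x+\sigma K_y\sigma-Q_1(x)K+\sigma K\sigma Q_2(y),
\end{aligned}
\end{equation}
where the first term is a multiplication and $\widetilde K$ is lower. The equation $\widetilde K=0$, with a datum on the diagonal, is the Goursat problem
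\begin{equation}\label{gour}
\begin{aligned}
\partial_uK_d&=Q_1(x)K_o+K_oQ_2(y),\\
\partial_vK_o&=Q_1(x)K_d-K_dQ_2(y),\qquad K_o(x,x)=g(x).
\end{aligned}
\end{equation}
Thus $L_1(1+K)=(1+K)L_2$ if and only if $K$ solves (\ref{gour}) with $g=(Q_1-Q_2)/2$. Similarly, a smooth kernel on the plane commutes with $L_0$ if and only if it solves the differential equations (\ref{gour}) with $Q_1=Q_2=Q_0$.

\begin{lemma}\label{l1}
Let $\mu>0$ and $\lambda>4a^2/\mu$. For each off-diagonal $g\in\cE_\mu$, problem (\ref{gour}) has exactly one solution in $\cK_{\mu,\lambda}$. Uniqueness also holds in each half-plane separately.
\end{lemma}

\begin{proof}
In this class the problem is equivalent to
\[
K_d=\int_{-\infty}^u(Q_1K_o+K_oQ_2)\,du',\qquad
K_o=g(u)+\int_0^v(Q_1K_d-K_dQ_2)\,dv'.
\]
Both paths of integration stay in one half-plane, and along both of them $m=\max(x,y)=u+|v|$ increases at unit speed.

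Fix $b$ and $J$. Choose $a'>a$ with $4a'^2<\mu\lambda$, and $b'$ such that $|Q_j|\le a'$ for $x\le b'$. Let $a''\geq a'$ bound $|Q_j|$ for $x\le b$. We use the norm $\sup e^{-\phi}|K|$ on the set $m\le b$, with
\[
\phi=\mu u+\lambda|v|+r\max(m-b',0).
\]
The constant $r\ge0$ is taken so large that $a''/(\mu+r)\le a'/\mu$ and $a''/(\lambda+r)\le a'/\lambda$. Along the first path $|Q_1(x)|+|Q_2(y)|$ is then at most $2a'/\mu$ times the derivative of $\phi$. Along the second path it is at most $2a'/\lambda$ times that derivative. The two integral operators thus have norms at most $2a'/\mu$ and $2a'/\lambda$, and their product is a contraction. This gives a unique continuous solution of finite norm, on the plane or on either half-plane.

Under small translations of $u$ and $t$, the coefficients vary smoothly in the supremum norm and $g$ varies smoothly in the weighted norm. The same is then true of the fixed point, so all derivatives in $u$ and $t$ exist and obey the same bound. The derivatives in $v$ follow by induction, from the second equation (\ref{gour}) and from the first integral equation.
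\end{proof}

Since $\cK_{\mu,\lambda}$ grows with $\lambda$, uniqueness holds for every $\lambda\ge0$. If $a$ bounds $|Q_j|$ on the whole line and the bounds on the derivatives of $Q_j$ and $e^{-\mu x}g$ are uniform in $x$, we may take $r=0$, and the bounds on $K$ are then uniform on the whole plane.

The next lemma will spare us all explicit computations with $A$.

\begin{lemma}\label{l2}
Let $R=\sum_{j=0}^nR_j(x)\partial^j+K$, where $R_j\in\cE_\mu$ and $K$ is lower and decaying. Suppose that $L_1R-RL_2$ is the sum of a lower operator and of the multiplication by $i\sigma M$, with $M$ off-diagonal. Then all $R_j$ vanish and $2K_o(x,x)=M$. If $L_1R=RL_2$, then $R=0$.
\end{lemma}

\begin{proof}
The coefficient of $\partial^{n+1}$ in $L_1R-RL_2$ is $i[\sigma,R_n]$, so $R_n$ is block-diagonal. The coefficient of $\partial^n$ is
\[
i\sigma\,\partial_xR_n-i\sigma Q_1R_n+iR_n\sigma Q_2+i[\sigma,R_{n-1}],
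\]
where $R_{-1}$ stands for $K(x,x)$. Its block-diagonal part is $i\sigma\,\partial_xR_n$, and this must vanish. Since $R_n\to0$ at $-\infty$, we get $R_n=0$, and by induction all $R_j$ vanish. The other two assertions follow from (\ref{comm}) and from uniqueness in Lemma~\ref{l1}.
\end{proof}

\subsection{The transformation at fixed time}\label{sec:fixed}

No evolution equation is used in this subsection.

\paragraph{From the kernel to the potential.}
Let $F=F^\sharp\in\cK_{\mu,\lambda}$, $\lambda<\mu$, be a kernel on the plane which commutes with $L_0$. Let $F^{[x]}$ be the operator with kernel $F$ on $L^2(-\infty,x)$, and set
\begin{equation}\label{tau}
\tau(x,t)=\det\big(1+F^{[x]}\big).
\end{equation}
The unitary change of variable $s\mapsto e^{2\mu_-s}$ turns $F^{[x]}$ into a bounded continuous kernel on a finite interval, so classical Fredholm theory applies. The function $\tau$ is continuous and real, it tends to $1$ as $x\to-\infty$, and it vanishes exactly when $1+F^{[x]}$ is not invertible. Assume that it has no zeros. Then (\ref{glm}) has the unique solution $K(x,\cdot)=-F(x,\cdot)(1+F^{[x]})^{-1}$.

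We claim that $K\in\cK_{\mu,\lambda}$. Put $y=x+r$ and $s=x+r'$ in (\ref{glm}), so that the equation is posed on the fixed half-line $r\le0$. With all their derivatives, the free term is $O(e^{\mu x+\mu_-r})$ and the integral kernel is $O(e^{\mu x+\mu_-(r+r')})$. The operator to be inverted depends smoothly on $(x,t)$ and tends to $1$ as $x\to-\infty$. Its inverse is therefore bounded on left strips, with all its derivatives. It follows that $K(x,x+r)$ and its derivatives in $x$ and $t$ are $O(e^{\mu x})$ in $L^2(dr)$. Substituting this back into (\ref{glm}) gives the pointwise bound $O(e^{\mu x+\mu_-r})$ for all derivatives, which is the claim.

Define $Q$ and $W$ by (\ref{dress}). The matrix
\[
K(x,x)=-F(x,x)+F(x,\cdot)\,(1+F^{[x]})^{-1}F(\cdot,x)
\]
is invariant under $\sharp$, so $Q$ and $W$ satisfy (\ref{red}).

Equation (\ref{glm}) says that the kernel of $V(1+F)$ vanishes for $y<x$. This property survives differentiation in $t$ and multiplication, on either side, by differential operators. Moreover, the invertibility of $1+F^{[x]}$ implies:
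\begin{quote}
$(*)$\quad if $R$ is lower and decaying, and the kernel of $R(1+F)$ vanishes for $y<x$, then $R=0$.
\end{quote}
By (\ref{comm}) and the definition of $Q$, the operator $R=LV-VL_0$ is lower. Since $F$ commutes with $L_0$, we have $R(1+F)=LV(1+F)-V(1+F)L_0$, and $(*)$ gives
\begin{equation}\label{inter}
LV=VL_0 .
\end{equation}
The first equation (\ref{gour}), taken on the diagonal, now reads
\begin{equation}\label{diag}
\frac{d}{dx}K_d(x,x)=\tfrac12\,(Q^2-Q_0^2),
\end{equation}
and therefore $W_x=[C,Q^2]$. All these steps involve only the values of $F$ to the left of $x$, so they are valid on any left strip on which $\tau\ne0$.

\paragraph{From the potential to the kernel.}
Now let $\mu>2a$, and fix $\lambda$ with $4a^2/\mu<\lambda<\mu$. Let $Q$ and $W$ satisfy (\ref{red}) and $W_x=[C,Q^2]$, with $Q-Q_0$ and $W-W_0$ in $\cE_\mu$. Lemma~\ref{l1} provides unique lower kernels $K,H\in\cK_{\mu,\lambda}$ such that $V=1+K$ and $Y=1+H$ satisfy
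\begin{equation}\label{VY}
LV=VL_0,\qquad L_0Y=YL .
\end{equation}
The lower operators $VY-1$ and $YV-1$ commute with $L$ and $L_0$ respectively, so they vanish by Lemma~\ref{l2}. We define
\begin{equation}\label{fact}
1+F=YY^\sharp .
\end{equation}
The adjoint of the second relation (\ref{VY}) is $LY^\sharp=Y^\sharp L_0$, so $F=F^\sharp$ commutes with $L_0$. For $y\le x$ its kernel is
\[
F(x,y)=H(x,y)+\int_{-\infty}^yH(x,s)H(y,s)^\sharp\,ds .
\]
Thus $F$ belongs to $\cK_{\mu,\lambda}$ and solves the differential equations (\ref{gour}) in each half-plane. Because $H_o(x,x)=(Q_0-Q)/2$ is invariant under $\sharp$, the two halves have the same datum $F_o(x,x)=-q/2$, where
\begin{equation}\label{inv}
q=Q-Q_0-2\Big(\int_{-\infty}^xH(x,s)H(x,s)^\sharp\,ds\Big)_o\in\cE_\mu .
\end{equation}
By Lemma~\ref{l1} they are the restrictions of one smooth kernel on the plane.

On $L^2(-\infty,b)$, formula (\ref{fact}) expresses $1+F^{[b]}$ as a product of two invertible operators, so $\tau$ has no zeros. The kernel of $V(1+F)=Y^\sharp$ vanishes for $y<x$, so $K$ is the solution of (\ref{glm}). Dressing by $F$ therefore returns $Q$. By (\ref{diag}) and the boundary condition at $-\infty$ it also returns $W$.

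No other kernel gives the same $Q$. Indeed, let $F=F^\sharp$ be any kernel of the first paragraph which leads to $Q$. By (\ref{inter}) and Lemma~\ref{l1}, its dressing operator is the operator $V$ of (\ref{VY}). The integral operator $V(1+F)V^\sharp-1$ has a kernel which vanishes for $y<x$, and it is invariant under $\sharp$. Hence it is zero, which is (\ref{fact}).

\subsection{Time evolution}\label{sec:time}

We first express the nonlinear equation in terms of $V$. Let $(Q,W)$ differ from the seed by elements of $\cE_\mu$, with $W_x=[C,Q^2]$, and let $LV=VL_0$ with $K$ decaying. Put
\[
\Delta=V_t+VA_0-AV .
\]
Differentiating $LV=VL_0$ in $t$ and using (\ref{lax}), we find
\[
L\Delta-\Delta L_0=-(L_t-[A,L])V+V(L_{0t}-[A_0,L_0])=i\sigma EV .
\]
The differential part of $\Delta$ has exponentially decaying coefficients, because these come from $A_0-A$ and from the derivatives of $K$ on the diagonal. By Lemma~\ref{l2}, $\Delta$ is a lower operator with $2\Delta_o(x,x)=E$, and it vanishes if $E=0$. Hence
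\begin{equation}\label{crit1}
(Q,W)\ \text{solves (\ref{eq})}\quad\Longleftrightarrow\quad V_t+VA_0=AV .
\end{equation}

The linearized equation is expressed in the same way in terms of $F$. Let $F$ be a decaying kernel on the plane which commutes with $L_0$, and put
\begin{equation}\label{qw}
q=-2F_o(x,x),\qquad w=-2[C,F_d(x,x)],\qquad \Theta=F_t+[F,A_0].
\end{equation}
The first equation (\ref{gour}) shows that $w$ is the decaying solution of the second equation (\ref{lin}). The kernel $\Theta$ commutes with $L_0$, by the Jacobi identity and $L_{0t}=[A_0,L_0]$.

Let $\dot L,\dot A,\dot E$ be the first variations of $L,A,E$ at the seed in the direction $(q,w)$. Let $\dot V$ be the lower operator with kernel $-F$. By (\ref{comm}), $[\dot V,L_0]=-i\sigma q=\dot L$. For $\dot\Delta=\dot V_t+[\dot V,A_0]-\dot A$, the Jacobi identity and the first variation of (\ref{lax}) then give
\[
[\dot\Delta,L_0]=\dot L_t-[A_0,\dot L]-[\dot A,L_0]=-i\sigma\dot E .
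\]
By Lemma~\ref{l2}, $\dot\Delta$ is lower and $2\dot\Delta_o(x,x)=\dot E$. Its kernel is $-\Theta$. Thus $\Theta$ solves (\ref{gour}) with the datum $-\dot E/2$, and uniqueness yields
\begin{equation}\label{crit2}
(q,w)\ \text{solves (\ref{lin})}\quad\Longleftrightarrow\quad F_t=[A_0,F].
\end{equation}

It remains to connect the two criteria. Let $F$ be as in the first paragraph of section~\ref{sec:fixed}, and suppose that $F_t=[A_0,F]$. Then
\[
\Delta(1+F)=\big(V(1+F)\big)_t+V(1+F)A_0-AV(1+F).
\]
The kernel on the right vanishes for $y<x$. Hence $\Delta=0$ by $(*)$, and the dressed fields solve (\ref{eq}).

Conversely, let $\mu>2a$ and $(Q,W)\in\cN_\mu$. Applying (\ref{crit1}) with the two solutions interchanged gives $Y_t=A_0Y-YA$. Its adjoint is $Y^\sharp_t=AY^\sharp-Y^\sharp A_0$. Therefore $(YY^\sharp)_t=[A_0,YY^\sharp]$, and by (\ref{crit2}) the pair $(q,w)$ attached to the kernel (\ref{fact}) belongs to $\cL_\mu$.

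\subsection{Regularity}\label{sec:reg}

Let $F$ again be any decaying kernel with $F=F^\sharp$ which commutes with $L_0$, but now allow $\tau$ to vanish. Fix $t$, and suppose that $x_*$ is the first zero of $\tau(\cdot,t)$. For $x<x_*$, term by term differentiation of the Fredholm series gives $(\log\tau)_x=-\tr K(x,x)$. Together with (\ref{diag}), this yields
\begin{equation}\label{logtau}
\log\tau(x,t)=-\frac12\int_{-\infty}^x(x-s)\,\tr\big(Q^2-Q_0^2\big)(s,t)\,ds .
\end{equation}
The left side tends to $-\infty$ as $x\uparrow x_*$. Hence $\tr Q^2$ is not bounded above there, and the zero is a true singularity of the field. For focusing signs this is impossible, since $\tr Q^2=-\tr Q^\dagger Q\le0$. In that case $\tau$ has no zeros at all.

For defocusing signs $F^{[x]}$ is Hermitian. After translation to a fixed half-line it depends continuously on $x$, and it tends to $0$ as $x\to-\infty$. So $\tau(\cdot,t)$ has no zeros if and only if $1+F^{[x]}>0$ for all $x$. This is equivalent to the apparently weaker condition
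\begin{equation}\label{pos}
\int\varphi^\dagger(1+F)\varphi\,dx\ge0\qquad\text{for all }\varphi\in C_c^\infty .
\end{equation}
To see this, assume (\ref{pos}), take $\varphi$ in the finite-dimensional null space of $1+F^{[b]}$, and extend it by zero. For each $b'>b$ the nonnegative form of $1+F^{[b']}$ vanishes at $\varphi$. Hence $\varphi=-F\varphi$ on the whole line, and $\varphi$ is smooth and decays with its derivatives. Since $L_0$ is local and commutes with $F$, it preserves this null space. If the space were not trivial, it would contain a nonzero solution of $L_0\varphi=k\varphi$ which vanishes for $x>b$. This contradicts uniqueness for ordinary differential equations.

We can now collect the conclusions. Let $\mu>2a$ and $(q,w)\in\cL_\mu$. By Lemma~\ref{l1}, problem (\ref{gour}) with $Q_1=Q_2=Q_0$ and $g=-q/2$ has a unique decaying solution $F$ on the plane. Uniqueness gives $F^\sharp=F$, the formula for $w$ in (\ref{qw}) holds, and (\ref{crit2}) gives $F_t=[A_0,F]$. If $\tau$ has no zeros, (\ref{glm}) also shows that $K(x,x)+F(x,x)\in\cE_{2\mu}$. We have proved the following.

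\begin{theorem}
Let $(Q_0,W_0)$ be any left-bounded solution of (\ref{eq}), (\ref{red}) which satisfies (\ref{amp}), and let $\mu>2a$. To $(q,w)\in\cL_\mu$ attach the kernel $F$ just described and its determinant (\ref{tau}).
\begin{enumerate}
\item[(i)] Equations (\ref{glm}) and (\ref{dress}) define a bijection from the set of $(q,w)\in\cL_\mu$ for which $\tau$ has no zeros onto $\cN_\mu$. The inverse map is (\ref{inv}), and $Q-Q_0-q\in\cE_{2\mu}$.
\item[(ii)] If $\tau(\cdot,t)$ has a zero, the dressed field $Q(\cdot,t)$ becomes unbounded at the first one.
\item[(iii)] For focusing signs $\tau>0$ always, and dressing is a bijection from the whole vector space $\cL_\mu$ onto $\cN_\mu$.
\item[(iv)] For defocusing signs $\tau$ has no zeros if and only if (\ref{pos}) holds for every $t\in I$. Dressing is then a bijection from this convex subset of $\cL_\mu$ onto $\cN_\mu$.
\end{enumerate}
\end{theorem}

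The inequality $\mu>2a$ served only to produce decaying kernels. The passage from $F$ to a solution, and the regularity statements (ii)--(iv), hold for every decaying kernel, whatever its rate, such that
\begin{equation}\label{adm}
F^\sharp=F,\qquad [L_0,F]=0,\qquad F_t=[A_0,F].
\end{equation}

\section{Cases of interest}\label{sec:cases}

For a kernel of finite rank, $F=Z(x)\Gamma Z(y)^\dagger S$ with $\Gamma$ constant, Hermitian and invertible, equation (\ref{glm}) gives
\begin{equation}\label{finite}
\begin{gathered}
K=-Z(x)M(x)^{-1}Z(y)^\dagger S,\qquad \tau=\det(\Gamma M),\\
M=\Gamma^{-1}+\int_{-\infty}^xZ^\dagger SZ\,ds .
\end{gathered}
\end{equation}
These are formulas of the type found in \cite{Sak}. We use them to locate the transformations of \cite{DL1} within the present one.

\subsection{Real pole}

Let $z$ solve the Lax pair of the seed at a real value $k=\alpha$, and let it decay exponentially as $x\to-\infty$. For real $c\neq0$ the kernel $F=c\,z(x)z(y)^\dagger S$ satisfies (\ref{adm}), and
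\[
Q=Q_0-\frac{2\,(zz^\dagger S)_o}{M},\quad
W=W_0-\frac{2\,[C,(zz^\dagger S)_d]}{M},\quad
M=\frac1c+\int_{-\infty}^xz^\dagger Sz\,ds .
\]
This is the DDT with a real pole, the function $f/\rho$ of \cite{DL1} being $-M$. The constraint $z^\dagger\Sigma z=0$ of that paper holds automatically, because $z^\dagger\Sigma z$ is constant and decays.

\subsection{Complex pole}

Put $\delta=i(\alpha-\alpha^*)\ne0$. The DDT with a complex pole is
\begin{equation}\label{cpole}
Q=Q_0+\delta[\sigma,P],\qquad W=W_0-\delta[C,\{\sigma,P\}],\qquad P=\frac{zz^\dagger\Sigma}{z^\dagger\Sigma z},
\end{equation}
where $z$ solves the Lax pair at $k=\alpha^*$. Split $z=z_1+z_2$ into two solutions, with $n_2=z_2^\dagger\Sigma z_2\ne0$. Let $P_2$ be the projector built from $z_2$, and let $(Q_*,W_*)$ be the solution (\ref{cpole}) built from $P_2$. This is the solution which (\ref{cpole}) approaches when $z_2$ dominates.

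Set $\theta=z_2^\dagger\Sigma z_1/n_2$. The vectors $\hat z_1=z_1-\theta z_2$ and $\hat z_2=z_2/n_2$ solve the Lax pair of $(Q_*,W_*)$ at $k=\alpha^*$ and $k=\alpha$ respectively. They come from the value at $\alpha^*$ and from the residue at $\alpha$ of the Darboux matrix $1+(\alpha-\alpha^*)P_2/(k-\alpha)$. Assume that $(Q_*,W_*)$ is left-bounded and that $\hat z_1$, $\hat z_2$ and $\theta$ decay exponentially at $-\infty$. Then
\begin{equation}\label{rank2}
F=\delta\,\big(\hat z_1(x)\hat z_2(y)^\dagger+\hat z_2(x)\hat z_1(y)^\dagger\big)S
\end{equation}
satisfies (\ref{adm}) for the seed $(Q_*,W_*)$.

Solutions $\psi,\psi'$ at $k,k'$ obey $(\psi^\dagger\Sigma\psi')_x=i(k^*-k')\psi^\dagger S\psi'$. This gives $\theta_x=\delta\,\hat z_2^\dagger S\hat z_1$, and it evaluates the other integrals in (\ref{finite}):
\[
M=\frac1\delta\begin{pmatrix}\hat z_1^\dagger\Sigma\hat z_1&1+\theta^*\\ 1+\theta&-1/n_2\end{pmatrix},\qquad
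\tau=\frac{z^\dagger\Sigma z}{n_2},\qquad K(x,x)=-\delta\,(P-P_2)\sigma .
\]
Dressing $(Q_*,W_*)$ by (\ref{rank2}) therefore gives exactly (\ref{cpole}).

On the vacuum one may take $z_1$ and $z_2$ in different blocks, so that $\tau=1+z_1^\dagger\Sigma z_1/n_2$. Unless $\Sigma=\pm\mathbf 1$, the two vectors can be chosen so that $\tau$ has a zero. Hence statement (iii) fails for every choice of signs other than the focusing one.

Kernels of the form (\ref{rank2}) exist on every seed. Indeed, for $\eta=\operatorname{Im}k>a'>a$ and large negative $x$ one has $(\psi^\dagger\sigma\psi)_x\ge2(\eta-a')|\psi|^2$. A limit of normalized solutions which start in the upper block at points tending to $-\infty$ has $\psi^\dagger\sigma\psi\ge0$, and is therefore $O(e^{(\eta-a')x})$. The $t$-equation preserves this bound. For $\eta<-a'$ the blocks are interchanged. Pairing solutions at $k$ and $k^*$, for all large $\eta$, shows that $\cL_\mu$ is always infinite-dimensional.

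\subsection{Plane wave backgrounds}\label{sec:plane}

Let the seed be
\[
Q_0=G\bar QG^{-1},\qquad W_0=G\bar WG^{-1},\qquad G=\exp\big(i(px+\omega t)\big).
\]
Here $\bar Q$ and $\bar W$ are constant, and $p,\omega$ are Hermitian matrices which commute with each other and with $\sigma$, $S$, $C$ and $C^{(0)}$. This includes the vector NLS and three wave backgrounds in which each component has its own wave number. We may take $a=|\bar Q|$.

Conjugation by $G$ gives constant coefficients to both (\ref{lin}) and (\ref{gour}). For $\operatorname{Re}s>0$ define the following linear maps on matrices:
\begin{align*}
\nabla f&=sf+i[p,f],\qquad Bf=\nabla^{-1}\{\bar Q,f\},\qquad \Lambda f=-i\{p,f\}+[\bar Q,Bf],\\
\Omega f&=-i[\omega,f]+[C^{(0)},f]+\sigma[C,\nabla f]-\sigma\{f,\bar W\}-\sigma\{\bar Q,[C,Bf]\}\\
&\quad-i\gamma\sigma\big(\nabla^2f-2(\bar Q^2f+\bar Qf\bar Q+f\bar Q^2)\big).
\end{align*}
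They are rational in $s$, and their poles lie on the imaginary axis. Substitution shows that $q=Ge^{sx}e^{t\Omega}f\,G^{-1}$ solves (\ref{lin}) for every off-diagonal $f$. It also shows that $G(x)e^{su}(1+B)e^{v\Lambda}f\,G(y)^{-1}$ solves the differential equations (\ref{gour}). Hence, if $\hat q(s)=\int e^{-sx}(G^{-1}qG)(x,0)\,dx$, the kernel is
\begin{equation}\label{Fplane}
F=-\frac1{4\pi i}\,G(x,t)\left[\int_{\operatorname{Re}s=\mu}e^{su}\,(1+B)\,e^{v\Lambda}\,e^{t\Omega}\,\hat q(s)\,ds\right]G(y,t)^{-1}.
\end{equation}
No eigenvalue has to be computed, and so no branch point appears.

For convergence we use the Hilbert--Schmidt norm on the line $s=\mu+i\xi$. There $\|B\|\le2a/\mu$, and therefore $\|e^{v\Lambda}\|\le e^{4a^2|v|/\mu}$. The leading part $i\gamma\xi^2\sigma$ of $\Omega$ is skew-adjoint, so $\|e^{t\Omega}\|\le e^{c|t|(1+|\xi|)}$ for some constant $c$. Suppose that $q(x,0)^\sharp=q(x,0)$ and that $\hat q$ decreases faster than every exponential in $\xi$, as it does for Gaussian data. Then (\ref{Fplane}) is the kernel of an element of $\cL_\mu$ on $I=\mathbb R$. For focusing signs and $\mu>2a$, each such datum gives an exact solution which is smooth in the whole $(x,t)$ plane.

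When $\gamma=0$ and $C$ is Hermitian, as for the three wave equations, the leading part of $\Omega$ is the skew-adjoint map $f\mapsto i\xi\sigma[C,f]$. Then $\|e^{t\Omega}\|\le e^{c|t|}$, and rapid decrease of $\hat q$ is enough. This solves the Cauchy problem for every initial value with $Q(\cdot,0)-Q_0(\cdot,0)\in C_c^\infty$, the field $W$ being normalized by $W-W_0\to0$ as $x\to-\infty$.

Indeed, compute $q(x,0)$ from (\ref{inv}). It vanishes for large negative $x$. For any $\mu_1>2\sup|Q(\cdot,0)|$, the remark after Lemma~\ref{l1} shows that it is $O(e^{2\mu_1x})$ at $+\infty$, with all its derivatives. Thus $e^{-\mu x}q(x,0)$ is a Schwartz function for $\mu>2\mu_1$, and (\ref{Fplane}) converges for all $t$. By section~\ref{sec:fixed}, the solution given by (\ref{glm}) and (\ref{dress}) takes the prescribed initial value. It is global for focusing signs. For the other signs it is smooth, at each time, up to the first zero of $\tau$.

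Plane waves also show that a threshold on $\mu$ is unavoidable. Take $N^{(\pm)}=2$, $S=\mathrm{diag}(1,1,1,-1)$, $C^{(0)}=C=\bar W=p=0$, and let the lower left block of $\bar Q$ be $a\mathbf 1$. Then $\bar Q^2=a^2\,\mathrm{diag}(1,-1,1,-1)$, $\omega=\gamma\sigma\bar Q^2$ and $\Lambda f=[\bar Q^2,f]/s$. Consider the linear solution with $q(x,0)=e^{\mu x}(e_{14}-e_{41})$, where $e_{jl}$ are the matrix units. At $t=0$ its kernel has the entry
\[
F_{14}=-\tfrac12\exp\big(\mu u+2a^2v/\mu\big),
\]
which does not decay as $y\to-\infty$ if $\mu\le\sqrt2\,a$. By uniqueness, no decaying kernel corresponds to this $q$. The factor $2$ in the condition $\mu>2a$ therefore cannot be replaced by a number smaller than $\sqrt2$.

\section{Conclusions and remarks}\label{sec:concl}

We have extended the DDT for equation (\ref{eq}) to a transformation whose parameter is a solution of the linearized equation, and we have shown that it reaches, exactly once, every solution with the boundary behaviour $\cN_\mu$, $\mu>2a$. The seed may be periodic, quasi-periodic or without any structure. At fixed time the map between $q$ and $Q$ does not involve $\gamma$, $C^{(0)}$ or $C$, so one change of variable linearizes all the equations of the family.

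The result contains a nonlinear superposition principle. For focusing signs, any real linear combination of the data $q$ of solutions in $\cN_\mu$ is again the datum of a smooth solution. For defocusing signs the same is true of convex combinations. In the focusing case every element of $\cL_\mu$, stable or unstable, is the leading term as $x\to-\infty$ of an exact solution which is smooth on all of $\mathbb R\times I$.

The limits of the result should also be stated. Completeness is proved only above the rate $2a$, and we do not know the best constant between $\sqrt2$ and $2$. The DDTs of \cite{DL1} are recovered only under the decay assumptions of section~\ref{sec:cases}. Dispersion does not in general preserve exponential decay, so for $\gamma\ne0$ the theorem does not solve the Cauchy problem for all localized perturbations. Finally, nothing is assumed or asserted as $x\to+\infty$. In particular, the regularity obtained here is the absence of singularities, and does not include a uniform bound on the whole line.

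\begin{thebibliography}{99}
\bibitem{ZS72} V.~E.~Zakharov and A.~B.~Shabat, \emph{Sov. Phys. JETP} \textbf{34} (1972) 62; \textbf{37} (1973) 823.
\bibitem{IUW} J.~Ieda, M.~Uchiyama and M.~Wadati, Inverse scattering method for square matrix nonlinear Schr\"odinger equation under nonvanishing boundary conditions, arXiv:nlin/0603010.
\bibitem{BKP} G.~Biondini, D.~Kraus and B.~Prinari, The three-component defocusing nonlinear Schr\"odinger equation with nonzero boundary conditions, arXiv:1511.02885.
\bibitem{GG} V.~S.~Gerdjikov and G.~G.~Grahovski, On the 3-wave equations with constant boundary conditions, arXiv:1204.5346.
\bibitem{BM} D.~Bilman and P.~D.~Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, \emph{Comm. Pure Appl. Math.} \textbf{72} (2019) 1722.
\bibitem{DL1} A.~Degasperis and S.~Lombardo, Multicomponent integrable wave equations I. Darboux--Dressing Transformation, \emph{J. Phys. A} \textbf{40} (2007) 961.
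\bibitem{CD} F.~Calogero and A.~Degasperis, New integrable equations of nonlinear Schr\"odinger type, \emph{Stud. Appl. Math.} \textbf{113} (2004) 91.
\bibitem{DL2} A.~Degasperis and S.~Lombardo, Multicomponent integrable wave equations II. Soliton solutions, \emph{J. Phys. A} \textbf{42} (2009) 385206.
\bibitem{Sak} A.~Sakhnovich, On the GBDT version of the B\"acklund--Darboux transformation and its applications to the linear and nonlinear equations and Weyl theory, arXiv:0909.1537.
\bibitem{WGW} G.~Wang, O.~Goertsches and E.~Wang, Projective loops generate rational loop groups, arXiv:1812.01456.
\bibitem{Ts} T.~Tsuchida, Exact solutions of multicomponent nonlinear Schr\"odinger equations under general plane-wave boundary conditions, arXiv:1308.6623.
\bibitem{LZG} L.~Ling, L.-C.~Zhao and B.~Guo, Darboux transformation and multi-dark soliton for $N$-component nonlinear Schr\"odinger equations, \emph{Nonlinearity} \textbf{28} (2015) 3243.
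\bibitem{ZS74} V.~E.~Zakharov and A.~B.~Shabat, A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem I, \emph{Funct. Anal. Appl.} \textbf{8} (1974) 226.
\bibitem{Po} C.~P\"oppe, The Fredholm determinant method for the KdV equations, \emph{Physica D} \textbf{13} (1984) 137.
\bibitem{DFS} A.~Doikou, I.~Findlay and S.~Sklaveniti, Non-commutative NLS-type hierarchies: dressing \& solutions, arXiv:1810.10937.
\bibitem{KM} E.~A.~Kuznetsov and A.~V.~Mikhailov, Stability of stationary waves in nonlinear weakly dispersive media, \emph{Sov. Phys. JETP} \textbf{40} (1975) 855.
\bibitem{KSF} E.~A.~Kuznetsov, M.~D.~Spector and G.~E.~Fal'kovich, On the stability of nonlinear waves in integrable models, \emph{Physica D} \textbf{10} (1984) 379.
\bibitem{DLS} A.~Degasperis, S.~Lombardo and M.~Sommacal, Integrability and linear stability of nonlinear waves, arXiv:1707.09536.
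\bibitem{DvdM} F.~Demontis and C.~van der Mee, Quaternion algebra approach to nonlinear Schr\"odinger equations with nonvanishing boundary conditions, arXiv:2303.09250.
\bibitem{BET} A.~Boutet de Monvel, I.~Egorova and G.~Teschl, Inverse scattering theory for one-dimensional Schr\"odinger operators with steplike finite-gap potentials, \emph{J. Anal. Math.} \textbf{106} (2008) 271.
\bibitem{Ry} A.~Rybkin, A continuous analog of the binary Darboux transformation for the Korteweg--de Vries equation, \emph{Stud. Appl. Math.} \textbf{151} (2023) 208.
\bibitem{Mar} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.
\end{thebibliography}

\end{document}
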